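# Uniqueness of spherical subgroups in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an algebraically closed field of characteristic 2. We prove that a connected spherical subgroup of $G$ is determined up to conjugacy by its weights, spherical roots and colors. For disconnected subgroups this fails, and one further invariant, a binary linear code, gives a complete set of invariants. It follows that every spherical subgroup has a conjugate defined over $\mathbb F_2$.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$. A closed subgroup $H$ is *spherical* if it has a dense orbit on the flag variety of $G$. Our aim is to find a complete set of invariants for the conjugacy classes of spherical subgroups when $\operatorname{char}k=2$. Subgroups are always reduced.

The standard invariants of $H$ are the weights, the spherical roots and the colors of $G/H$. We collect them in the *datum* of $H$ (Definition 2.1).

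In characteristic zero, Luna [16] proposed a classification by these invariants and established it in type $A$. Losev [15] proved in all types that they determine $H$, and computed $N_G(H)$. For the existence part see [2], [4].

In positive characteristic, Springer proved that the fixed points of an involution form a spherical subgroup when $\operatorname{char}k\ne2$. Costantini [3] obtained the same result in characteristic 2, where these subgroups are often not reductive. The connected reductive spherical subgroups were classified by Knop and Röhrle [12], [13]. Knop [10], [11] developed the theory of spherical roots and colors in all characteristics $p$ and classified the subgroups of rank one. He asked whether spherical varieties are determined by their $p$-spherical systems, hoping for a positive answer at least for $p\ne2,3$. For $p=2$ even the basic structure theory changes: by examples of Schalke (see [11]), two spherical roots may form an acute angle.

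In the present paper we settle the uniqueness problem for $p=2$. Two spherical subgroups with the same datum have conjugate identity components (Theorem 3.9), but need not be conjugate. We attach to $H$ a subspace $C(H)$ of $\mathbb F_2^{\Sigma_*}$, where $\Sigma_*$ is an explicit set of spherical roots. Two spherical subgroups are conjugate if and only if they have the same datum and the same code $C(H)$ (Theorem 4.1). We also determine which codes occur for a given datum. We do not address the question of which data occur.

The method is to recover $H$ from its open orbit, regarded as a part of the building of $G$. A local isomorphism between two such orbits is continued along galleries, and the resulting map is shown to come from $G$. Continuation of this kind goes back to Tits [18] and Mühlherr–Ronan [17]. Simple connectivity of large parts of buildings is the basis of Phan theory [6], and our extension lemma is in the spirit of [7].

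Section 2 contains the notation and the results we quote. In Section 3 we prove the uniqueness theorem. Section 4 deals with disconnected subgroups, normalizers and fields of definition.

## 2. Preliminaries

From now on $\operatorname{char}k=2$. Fix a Borel subgroup $B$, a maximal torus $T\le B$ and a scalar product invariant under the Weyl group. Let $S$ be the set of simple roots, numbered as in [1], and let $X_\alpha=\{x_\alpha(t)\}$ be the root subgroups. A *line of type* $\alpha\in S$ is a fibre of the corresponding $\mathbb P^1$-fibration of $G/B$.

We freely invert the Frobenius morphism. This affects neither dimensions, nor constructible sets, nor étale coverings. The special isogenies $B_n\leftrightarrow C_n$ and $F_4\to F_4$ are bijective, and all lists below are given up to these isogenies.

Let $H$ be spherical, chosen in its conjugacy class so that $\Omega=HB/B$ is open. The *colors*, that is the $B$-stable prime divisors of $G/H$, correspond to the $H$-orbits of components of the complement of $\Omega$. Let $\Xi$ be the group of weights of $B$-semi-invariant rational functions on $G/H$, tensored with $\mathbb Z[1/2]$. We call its rank the *rank* of $H$. A color $D$ defines a linear form $\delta_D$ on $\Xi$. Let $\Sigma$ be the set of *spherical roots*: the outer normals to the facets of the valuation cone, taken primitive in $\Xi\cap\mathbb ZS$.

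Let $S^p$ be the set of $\alpha\in S$ such that $\Omega$ is a union of lines of type $\alpha$. It is orthogonal to $\Xi$. The other simple roots are called *nodes*. The nodes of a spherical root are those in its support.

For a node $\alpha$, a line of type $\alpha$ meeting $\Omega$ has one or two points outside $\Omega$. The colors through these points are *moved* by $\alpha$. If there is one point, $\alpha$ has type $b$. If there are two, it has type $a$ or $2a$, according as they lie on two colors or on one. There are two points exactly when $\alpha\in\Sigma$.

The orders of vanishing of semi-invariants at these points, along the line, are linear forms on $\Xi$. They are positive multiples of the corresponding $\delta_D$. In type $b$ the form is $\alpha^\vee$. Otherwise we get two forms $\delta_\alpha^\pm$, the *labels* of the two points. They satisfy $\delta^+_\alpha+\delta^-_\alpha=\alpha^\vee$ and $\delta_\alpha^\pm(\alpha)=1$, and they are equal in type $2a$. For all this see [10].

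**Definition 2.1.** The *datum* of $H$ consists of $\Xi$, $S^p$, $\Sigma$ and the unordered pairs $\{\delta^+_\alpha,\delta^-_\alpha\}$ for $\alpha\in\Sigma\cap S$.

For a set $I$ of nodes, let $P_I$ be the standard parabolic subgroup whose Levi subgroup $L_I$ has simple roots $S^p\cup I$. Write $P=P_\varnothing=LR$, where $R$ is the unipotent radical. Then $HB=HP$. Put
$$R_I=R\cap L_I,\qquad L_0=\bigcap_{\chi\in\Xi}\ker\chi\le L,\qquad A=L/L_0=\operatorname{Hom}(\Xi,k^*).$$
Let $H_I$ be the image of $H\cap P_I$ in $L_I$, and let $\Sigma_I$ be the set of spherical roots whose nodes lie in $I$.

We shall use the following results.

**(F1)** ([9], [10, §4].) The group $H\cap R$ is finite and $H_\varnothing=L_0$. Thus $\dim G/H=\dim G/P+\operatorname{rk}\Xi$.

**(F2)** ([10, §4].) The subgroup $H_I$ is spherical in $L_I$. It has the same $\Xi$, $S^p$ and labels as $H$, and its set of spherical roots is $\Sigma_I$. (The localization considered in [10] differs from $L_I/H_I$ by a central torus and a finite map.)

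**(F3)** ([10, §§2, 5, 6].) If two nodes move the same color, they are both of type $b$ or both of type $a$; in the latter case their other colors differ. If $D$ is moved by a node of type $a$ and $\delta_D(\sigma)>0$ for some $\sigma\in\Sigma$, then $\sigma$ is a simple root moving $D$. If $\alpha+2^r\alpha'\in\Sigma$ with $\alpha\perp\alpha'$, then $\alpha'^\vee=2^r\alpha^\vee$ on $\Xi$. If $G$ is semisimple, the number of colors is $\operatorname{rk}\Xi$ plus the rank of the character group of $H$.

**(F4)** ([8, Theorems 4.4 and 6.1].) Let $H$ be connected. The connected subgroups $K\ge H$ correspond bijectively, preserving inclusions, to the pairs $(\mathcal C,\mathcal F)$ of the following kind: $\mathcal F$ is a set of colors, and $\mathcal C$ is a subspace of $\operatorname{Hom}(\Xi,\mathbb Q)$ which is generated as a cone by the $\delta_D$, $D\in\mathcal F$, and by elements of the valuation cone.

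Here $\mathcal F$ consists of the colors dominating $G/K$, and the other colors are the inverse images of those of $G/K$. The weights of $G/K$ span $\mathcal C^\perp$, and its valuation cone is the image of that of $G/H$. The group $K$ is parabolic if and only if $\mathcal C^\perp=0$. In that case some non-negative combination of the $\delta_D$, $D\in\mathcal F$, is strictly positive on $\Sigma$.

Finally, all groups between $H$ and $N_G(H)$ have the same spherical roots, and $N_G(H)$ has rank $\dim\mathbb Q\Sigma$.

**(F5)** ([11, §§2, 3].) Every spherical root occurs in Table 1. A connected spherical subgroup of rank one with spherical root $\sigma$ is determined up to conjugacy by $\sigma$ and $S^p$. It is parabolically induced from a subgroup $M$ of the adjoint group whose diagram is the support of $\sigma$. The group $M$ is reductive if $\sigma$ has one node. Its index in its normalizer is 2 in the starred rows and 1 in the others.

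| support | $\sigma$ | nodes |
|---|---|---|
| $A_1$ $(*)$ | $\alpha_1$ | $\alpha_1$ |
| $B_n$, $n\ge2$ $(*)$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1$ |
| $G_2$ $(*)$ | $2\alpha_1+\alpha_2$ | $\alpha_1$ |
| $D_n$, $n\ge3$ | $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ | $\alpha_1$ |
| $B_3$ | $\alpha_1+2\alpha_2+3\alpha_3$ | $\alpha_3$ |
| $C_n$, $n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ | $\alpha_2$ |
| $F_4$ | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ | $\alpha_4$ |
| $A_1\times A_1$ | $\alpha+2^r\alpha'$ | $\alpha,\alpha'$ |
| $A_n$ or $B_n$, $n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\alpha_1,\alpha_n$ |
| $C_n$, $n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ | $\alpha_1,\alpha_2$ |
| $G_2$ | $\alpha_1+\alpha_2$ | $\alpha_1,\alpha_2$ |

*Table 1: Spherical roots in characteristic 2.*

Since $\sigma\perp S^p$, the support of $\sigma$ is determined by its nodes and $S^p$.

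**(F6)** ([11, Theorem 4.5].) If $\sigma\ne\tau$ lie in $\Sigma$ and $(\sigma,\tau)>0$, then $\{\sigma,\tau\}$ is one of the following *acute pairs*:
$$A_2:\ \alpha_1,\ \alpha_1+\alpha_2;\qquad C_n\ (n\ge2):\ 2e_2,\ e_1+e_2;\qquad G_2:\ \alpha_2,\ \alpha_1+\alpha_2.$$

By Table 1, (F3) and (F6), distinct elements of $\Sigma$ have distinct sets of nodes.

**(F7)** ([12], [11, §3].) Let $G$ be simple and let $H$ be connected, reductive and spherical. Up to isogeny, $(G,H)$ is either $(C_4,G_2A_1)$, of rank 3, or the reduction of a pair in Krämer's list [14], with the same rank and the same $S^p$.

A subgroup is *irreducible* if it lies in no proper parabolic subgroup. A connected irreducible subgroup of a semisimple group is semisimple. We shall also use that a closed subgroup of $L$ containing $[L,L]$ has no subgroup of index 2, because a reduced diagonalizable group is 2-divisible.

## 3. The uniqueness theorem

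*Strategy of the proof.* Let $H$ and $H'$ have the same datum. We show that they can be compared two nodes at a time, provided that all comparisons use the same element of the torus $A$. We then treat the case of two nodes, where each spherical root $\sigma$ imposes one equation $\sigma(a)=c_\sigma$ on this element $a$. In characteristic 2 the spherical roots may be linearly dependent, so the last step is to prove that these equations are consistent.

### 3.1. Open subsets of the flag variety

Put $\nu=\dim G/B$. A *gallery* is a sequence of points of $G/B$ in which consecutive points lie on a line.

**Lemma 3.1.** *Let $\Omega\subseteq G/B$ be open and non-empty.*

(a) *Any two points of $\Omega$ are joined by a gallery in $\Omega$ of length at most $2\nu$.*

(b) *Suppose given sets $\mathcal Y_c$ for $c\in\Omega$, and bijections $t_{c,c'}:\mathcal Y_c\to\mathcal Y_{c'}$ for collinear $c,c'$. If their composite is the identity along every closed gallery in $\Omega$ involving at most two types, then it is the identity along every closed gallery in $\Omega$.*

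**Proof.** Fix $c\in\Omega$ and an element $w$ of the Weyl group, and let $c'$ run over the points opposite to $c$. The point in position $w$ relative to $c$ in the apartment through $c$ and $c'$ then runs over a Schubert cell. This cell meets $\Omega$, since its closure contains $c$. Hence for general $c'$ the whole apartment lies in $\Omega$. This gives (a).

Given a closed gallery $(c_i)$, choose $c'$ general for all the $c_i$. The minimal galleries from $c'$ to $c_i$ lie in $\Omega$ and are related by braid moves, so they define a single bijection $t_i$. The projection of $c'$ to the line through $c_i$ and $c_{i+1}$ lies on minimal galleries from $c'$ to both points. Therefore $t_{i+1}=t_{c_i,c_{i+1}}t_i$, and (b) follows. $\square$

**Lemma 3.2.** *A finite étale covering of a non-empty open subset of $G/P$ is trivial if, for every node $\alpha$, it is trivial on all fibres of $G/P\to G/P_\alpha$.*

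**Proof.** The covering is trivial on the geometric generic fibre. So, generically, it is pulled back from $G/P_\alpha$. Hence any branch divisor in $G/P$ is a union of fibres for every $\alpha$, which is impossible. By purity the covering extends to $G/P$, which is simply connected. $\square$

**Lemma 3.3.** *Let $\varphi:\Omega\to\Omega'$ be a bijection between non-empty open subsets of $G/B$, with constructible graph. Suppose that the restrictions of $\varphi$ and $\varphi^{-1}$ to each line are given by elements of $G$. Then $\varphi$ is given by an element of $G$.*

**Proof.** For a suitable $q$-th power Frobenius morphism $\mathrm{Fr}$, the maps $\mathrm{Fr}\circ\varphi^{\pm1}$ agree generically with rational maps $\psi_\pm$. We have $\deg\psi_+\deg\psi_-=q^{2\nu}$.

A general line avoids the indeterminacy locus of $\psi_\pm$ and is mapped with degree $q$ onto a line of the same type. Hence $\psi_\pm^*\mathcal L\cong\mathcal L^q$ for a very ample line bundle $\mathcal L$. The refined Bézout theorem [5, §§12.2, 12.3] gives $\deg\psi_\pm\le q^\nu$, with equality only if there are no base points. So both $\psi_\pm$ are morphisms.

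Thus $\bar\varphi=\mathrm{Fr}^{-1}\psi_+$ is a type-preserving automorphism of the building. If $\bar\varphi$ and $\varphi$ agree on an open subset of $\Omega$, they agree on every line meeting that subset. By Lemma 3.1(a) they agree on $\Omega$.

The map $\bar\varphi$ is a product over the simple factors of $G$. On a factor of rank one it comes from $G$ by hypothesis. On any other factor it is an element of $G$ composed with a field automorphism [18, 5.8–5.10]. Restriction to one line shows that this field automorphism is trivial. $\square$

### 3.2. Reduction to two nodes

For $\chi\in\Xi$ define $f_\chi:HP\to k^*$ by $f_\chi(hlr)=\chi(l)$, where $h\in H$, $l\in L$, $r\in R$. These are the semi-invariants, and $HR$ is the locus where they all equal 1. Put
$$\hat H=\{g\in G\mid gHR=HR\}.$$
This is the stabilizer of $\Omega$ and of all the $f_\chi$. It has the same $\Omega$, $P$ and $L_0$ as $H$. So $\hat H^\circ=H^\circ$ by (F1), and $\hat H$ has the same datum as $H$. We define $\hat H_I\le L_I$ from $H_I$ in the same way.

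**Lemma 3.4.** *Let $H$ and $H'$ have the same datum. If $g\in G$ maps $\Omega$ onto $\Omega'$ and preserves labels, then $g\hat Hg^{-1}=\hat H'$. In particular $\operatorname{Stab}(\Omega)^\circ=N_G(\hat H)^\circ=N_G(H^\circ)^\circ$.*

**Proof.** The functions $f_\chi$ and $x\mapsto f'_\chi(gx)$ have the same divisor on $G$ and the same weight. Their quotient is a $B$-invariant unit, hence a constant. This proves the first assertion. For the second, $\operatorname{Stab}(\Omega)^\circ$ preserves labels, and $N_G(H^\circ)$ preserves the unique open orbit of $H^\circ$. $\square$

Let $\Sigma_*$ be the set of starred roots in $\Sigma$, where a simple root $\alpha$ is included only if $\delta_\alpha^+=\delta^-_\alpha$. We identify each such root with its node. Put
$$N=N_G(\hat H),\qquad \Gamma=\hat H\cap R=N\cap R,\qquad \Gamma_I=\hat H_I\cap R_I.$$
The groups $\Gamma$ and $\Gamma_I$ are finite. For $\alpha\in\Sigma_*$, let $M$ be the group of (F5) attached to $H_\alpha$. Projection to $L_\alpha$ defines a homomorphism
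$$\varepsilon_\alpha:N\cap P\longrightarrow N(M)/M=\mathbb F_2.$$
Let $\varepsilon:N\cap P\to\mathbb F_2^{\Sigma_*}$ be the product of the $\varepsilon_\alpha$. The image of $N\cap P$ in $L$ has no subgroup of index 2, so
$$\varepsilon(\Gamma)=\varepsilon(N\cap P).\tag{1}$$

**Lemma 3.5.** *We have $\Gamma_\alpha\cong N(M)/M$ for $\alpha\in\Sigma_*$, and $\Gamma_\alpha=1$ for all other nodes. The map $\varepsilon$ is injective on $\Gamma$.*

**Proof.** For the first assertion we may assume that $\alpha$ is the only node. If $\Sigma=\varnothing$, then $N$ is a parabolic subgroup opposite to $P$, and $\Gamma=1$.

Otherwise pass to the adjoint simple group containing $M$. The finite group $M\cap R$ is normal in $M\cap P$, so it centralizes a maximal torus $T_0$ of $M\cap P$. This torus has corank one. The connected reductive group $C_M(T_0)$ must be a torus: otherwise it would contain the derived group of $C_G(T_0)$, and so an infinite subgroup of $R$. Hence $M\cap R=1$, and $\Gamma$ embeds in $N(M)/M$.

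If $N(M)\ne M$, the argument for (1) shows that $R$ meets $N(M)\setminus M$. By Lemma 3.4, an element of this intersection lies in $\Gamma$ if and only if it preserves labels. This happens exactly when $\alpha\in\Sigma_*$.

Now let the number of nodes be arbitrary, and let $u\in\Gamma\cap\ker\varepsilon$. For each node $\alpha$, the element $u$ lies in the finite normal subgroup $\hat H\cap R_u(P_\alpha)$ of $\hat H\cap P_\alpha$. So it centralizes $(H\cap P_\alpha)^\circ$. By Lemma 3.1(a), these groups generate a group which is transitive on $\Omega$. Thus $u$ acts trivially on $\Omega$, and $u=1$. $\square$

Let $H$ and $H'$ have the same datum. We define
$$A_I=\text{the image in $A$ of }\{x\in P\cap L_I\mid x\hat H_Ix^{-1}=\hat H'_I\},$$
$$F_I=\{u\in R_I\mid u\hat H_Iu^{-1}=\hat H'_I\}=\{u\in R_I\mid uH_IR_I=H'_IR_I\}.$$
If $\hat H_I$ and $\hat H_I'$ are conjugate, they are conjugate under $P\cap L_I$, so $A_I\ne\varnothing$. The set $F_I$ is non-empty if and only if $1\in A_I$, and it is then a coset of $\Gamma_I$. For $J\subseteq I$ we have $A_I\subseteq A_J$, and there is a projection $F_I\to F_J$.

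**Proposition 3.6.** *Suppose that $F_{\{\alpha,\beta\}}\to F_\alpha\times F_\beta$ is bijective for all nodes $\alpha\ne\beta$. Then every family $(u_\alpha)\in\prod_\alpha F_\alpha$ is the projection of some $u\in R$ with $u\hat Hu^{-1}=\hat H'$.*

**Proof.** We may assume that there are at least two nodes. Put $\Omega_P=HP/P$ and $\Omega'_P=H'P/P$. For $c=hP$ put $c(I)=hP_I/R\subseteq G/R$.

An *$I$-chart* from $c\in\Omega_P$ to $c'\in\Omega'_P$ is a map $c(I)\to c'(I)$, given by an element of $G$, which carries $c(\varnothing)$ onto $c'(\varnothing)$ and $c(I)\cap HR/R$ onto $c'(I)\cap H'R/R$. If a $\varnothing$-chart sends $hR$ to $h'R$, with $h\in H$ and $h'\in H'$, then its extensions to $I$-charts are the maps $h'uh^{-1}$ with $u\in F_I$. So, by hypothesis, an $\alpha$-chart $\varphi_\alpha$ and a $\beta$-chart $\varphi_\beta$ which agree on $c(\varnothing)$ extend to a unique $\{\alpha,\beta\}$-chart $\varphi_{\alpha\beta}$.

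Let $\mathcal Y_c$ be the set of families $(\varphi_\alpha)$ of charts from $c$ to some $c'$, one for each node, which agree on $c(\varnothing)$. Let $c_1\in\Omega_P$ have the same image in $G/P_\alpha$ as $c$. We transport a family from $c$ to $c_1$ by keeping $\varphi_\alpha$ and restricting each $\varphi_{\alpha\beta}$ to $c_1(\beta)$. This is a bijection $\mathcal Y_c\to\mathcal Y_{c_1}$.

We claim that transport is trivial along a closed gallery involving only two nodes $\alpha,\beta$. The chart $\varphi_{\alpha\beta}$ does not change along such a gallery, so $\varphi_\alpha$ and $\varphi_\beta$ return to themselves.

Let $\gamma$ be a third node. Let $c_1$ run over the fibre of $\Omega_P\to G/P_{\{\alpha,\beta\}}$ through $c$. The $\gamma$-charts from $c_1$ which agree with $\varphi_{\alpha\beta}$ on $c_1(\varnothing)$ form a finite étale covering of this fibre. Indeed, they form the bundle with fibre $F_\gamma$ associated with the torsor of pairs $(h,h')\in H\times H'$ such that $hP=c_1$ and $\varphi_{\alpha\beta}(hR)=h'R$.

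The $\{\alpha,\gamma\}$-charts trivialize this covering in the direction $\alpha$, and the $\{\beta,\gamma\}$-charts trivialize it in the direction $\beta$. Transport follows these trivializations. By Lemma 3.2, applied to $L_{\{\alpha,\beta\}}$, the covering is trivial. So $\varphi_\gamma$ also returns to itself, which proves the claim.

We apply Lemma 3.1 after pulling back to $\Omega$. The family $(u_\alpha)$ at the base point extends to a section $c\mapsto(\varphi^c_\alpha)\in\mathcal Y_c$ which is invariant under transport. The construction is symmetric in $H$ and $H'$, so the map $c\mapsto c'$ is a bijection $\Omega_P\to\Omega'_P$.

The charts identify the fibres of $G/B\to G/P$ over $c$ and $c'$. They therefore define a bijection $\varphi:\Omega\to\Omega'$, which is induced by $\varphi^c_\alpha$ over the image of $c$ in $G/P_\alpha$. Its graph is constructible, since galleries of bounded length suffice. By Lemma 3.3, $\varphi$ is given by some $g\in G$.

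This $g$ lies in $P$ and acts on each $P_\alpha/B$ as $u_\alpha$. Hence $g=zu$, where $z$ is central and $u\in R$ projects to the $u_\alpha$. Charts preserve the functions $f_\chi$, hence labels, and Lemma 3.4 finishes the proof. $\square$

### 3.3. Subgroups with at most two nodes

We first describe the connected subgroups $H$ with two nodes and two spherical roots in an adjoint group $G$. Such a subgroup has rank 2 and equals $\operatorname{Stab}(\Omega)^\circ$. Simple factors of $G$ without nodes lie in $H$, and we discard them.

**Case 1: $G=G_1\times G_2$, and no color is moved by both nodes.** Then $\Omega$ is a product. So $H$ is a product of two subgroups of rank one, which are determined by (F5).

If $G$ is not simple and some color is moved by both nodes, these cannot have type $b$, since their coroots are independent on $\Xi$. So they have type $a$, and $G$ has type $A_1\times A_1$. By (F3), $H$ then has a non-trivial character and is not irreducible.

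**Case 2: $G$ is simple and $H$ is irreducible.** By (F7), $(G,H)$ is one of the pairs
$$(A_5,C_3),\quad (C_n,C_2C_{n-2})\ (n\ge4),\quad (B_4,\mathrm{Spin}_7),\quad (E_6,F_4),\quad (G_2,A_1\tilde A_1).$$
The other semisimple subgroups of corank 2 in Krämer's list, namely $SO_3<SL_3$ and $SL_{n-1}<SL_n$, are not irreducible here. The nodes in the five cases have indices $\{2,4\}$, $\{2,4\}$, $\{1,4\}$, $\{1,6\}$ and $\{1,2\}$. So $G$ and $S^p$ determine the conjugacy class of $H$.

Starred roots occur only for $C_4$ and $G_2$. For $C_4$ the relevant node is $\alpha_4$. Exchanging the two factors $Sp_4$ exchanges the two factors $Sp_2$ of $M$, so $\varepsilon$ is onto.

For $G_2$, the six-dimensional module restricts to $H$ as the direct sum of $k^2\otimes k^2$ and a twisted natural module of one factor. The stabilizer of a general one-dimensional subspace is unipotent, so $\alpha_2\notin\Sigma$. Hence $\Sigma=\{\alpha_1,\alpha_1+\alpha_2\}$. There are only two colors, so $\alpha_1$ has type $2a$, and again $\varepsilon$ is onto.

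In the remaining cases $H$ lies in a proper parabolic subgroup. Choose a minimal one, $Q=L_JQ_u$. We may take it opposite to $P_J$, with $|J|\le1$.

Let $\bar H$ be the image of $H$ in $L_J$, an irreducible subgroup. Put $K=HQ_u$ and $Y=K/H$. The variety $G/K$ is induced from $L_J/\bar H$, so it has at most one spherical root. By (F4) its rank is at most 1.

This leaves the possibilities of Table 2. There $\alpha,\beta$ are the nodes, $d=\dim P_\beta/P$, and the last column comes from (F3). We conjugate $H$ within $Q$ when convenient.

| Case | $J$ | $\bar H$ | $\dim Y$ | colors |
|---|---|---|---|---|
| 3 | $\varnothing$ | $L$ | $2$ | 4 |
| 4 | $\varnothing$ | contains $[L,L]$, has codimension 1 | $1$ | 3 |
| 5 | $\{\beta\}$ | contains $Z(L_\beta)$, has rank one | $1$ | 3 |
| 6 | $\{\beta\}$ | $L_\beta$ | $d+2$ | 3 |
| 7 | $\{\beta\}$ | $[L_\beta,L_\beta]$ | $d+1$ | 2 |

*Table 2: Subgroups with two nodes in a proper parabolic subgroup.*

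If $\bar H$ contains $Z(L_J)$, then $H$ contains a conjugate of this torus. Taking its centralizer, we may then assume $H=\bar H\ltimes(H\cap Q_u)$, with $H\cap Q_u$ connected.

**Case 3.** The group $H\cap Q_u$ is the product of all root subgroups of $Q_u$ except two. The two colors dominating $G/Q$ are given by the coordinate axes of $Y$. Up to scalars, their forms $\delta_D$ are the basis dual to the two omitted roots. So these forms determine $H$.

**Case 4.** The group $K$ acts on the affine line $Y$. The subgroup $\bar H$ fixes a point, and it acts by a non-trivial character because $G/H$ is spherical. Thus we may assume $H=\bar H\ltimes\ker\psi$, where $\psi:Q_u\to k$ is an additive character which is an eigenvector of $\bar H$.

The character $\psi$ is invariant under $[L,L]$, so it is determined by its restrictions
$$\psi(x_{-\alpha}(t))=ct^q,\qquad \psi(x_{-\beta}(t))=c't^{q'}.$$
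We have $cc'\ne0$, since otherwise $T$ would normalize $H$. The ratio $q/q'$ is determined by $\bar H$, and conjugation by $Z(L)$ makes $c=c'=1$. Finally, $\bar H$ is determined by the kernel of $\delta_D$, where $D$ is the color dominating $G/Q$. So $\delta_D$ determines $H$. Note that both nodes are orthogonal to $S^p$ in this case.

**Case 5.** By (F5), $\bar H$ is determined up to conjugacy in $L_\beta$. We choose it so that $\bar H(B\cap L_\beta)$ is dense. Again $H=\bar H\ltimes\ker\psi$ for an additive character $\psi$ which is an eigenvector of $\bar H$.

The $L_\beta$-conjugates of $X_{-\alpha}$ generate $Q_u$. The $\bar H$-conjugates are dense among them, because $B\cap L_\beta$ normalizes $X_{-\alpha}$. Therefore $\psi(x_{-\alpha}(t))=ct^q$ with $c\ne0$. This restriction determines first the eigenvalue and then $\psi$. Hence $\ker\psi$ is determined by $\bar H$.

In particular $N_{L_\beta}(\bar H)$ normalizes both $H$ and $Q$. Modulo the centre, $H_\beta$ is $\bar H$. So if $\beta\in\Sigma_*$, we obtain an element on which $\varepsilon_\beta$ is non-trivial and which does not exchange the colors moved by $\alpha$. Also $\beta\notin\Sigma$, since $PGL_2$ has no proper connected irreducible subgroup.

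**Case 6.** There are three colors, so one node has type $a$ and is orthogonal to $S^p$. Apply Table 1 to the other spherical root. Either $G$ has rank 2 and $S^p=\varnothing$, or $G$ is $C_n$ or $D_n$ with nodes $\alpha_1,\alpha_2$, or $G$ is $F_4$ with nodes $\alpha_3,\alpha_4$.

The roots of $Q_u$ omitted from $H$ form a set of $d+2$ elements. This set contains $-\alpha$ and is stable under the Weyl group of $L_\beta$. For $A_1\times A_1$ and $A_2$ there are too few roots. If $\alpha=\alpha_2$ in $C_n$ ($n\ge3$) or $D_n$, or $\alpha=\alpha_3$ in $F_4$, then $d+2=3$ and the orbit of $-\alpha$ is too large. If $\alpha=\alpha_2$ in $G_2$, then $H\cap Q_u$ would be the product of $X_{-\alpha_1-\alpha_2}$ and $X_{-2\alpha_1-\alpha_2}$, which is not a subgroup.

The remaining possibilities are in Table 3, with the orbit of $-\alpha$ listed first. In each of them the omitted set, and hence $H$, is unique.

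| $G$ | $\alpha$ | sizes of the orbits | $d+2$ |
|---|---|---|---|
| $C_n$, $n\ge2$ | $\alpha_1$ | $2n-2,\ 1$ | $2n-1$ |
| $D_n$, $n\ge4$ | $\alpha_1$ | $2n-2$ | $2n-2$ |
| $F_4$ | $\alpha_4$ | $8,\ 6,\ 1$ | $8$ |
| $G_2$ | $\alpha_1$ | $2,\ 1,\ 2$ | $3$ |

*Table 3: Case 6.*

Here $\beta$ is never the node of a starred root. For $D_n$ and $F_4$ this is clear from Table 1. For $C_n$ and $G_2$, the variety $L_\beta/H_\beta$ is the open orbit in $Y$. It maps to the natural module $V$ of the symplectic group $[L_\beta,L_\beta]$, and $\dim Y=\dim V+1$. Since $\Xi$ contains a non-trivial character of $L_\beta$, the orbits of $[L_\beta,L_\beta]$ have dimension $\dim V$. So $H_\beta$ contains a maximal unipotent subgroup, and $\Sigma_\beta=\varnothing$.

**Case 7.** There are two colors, so no node has type $a$. By (F4), $\beta^\vee$ is positive on both spherical roots. So both have $\beta$ as a node, one has no other node, and they form an acute pair.

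By (F6), $G$ is $A_2$, $C_n$ or $G_2$. We have $[L_\beta,L_\beta]=Sp_{2m}$, and $Q_u$ has the natural module $V=Q_u/Q_1$ as a quotient, with $\dim Q_1=0$, $1$ or $3$ respectively. Also $\dim Y=2m$.

The image of $H\cap Q_u$ in $V$ is $0$ or $V$. Suppose it is $V$. Then $Y=Q_1/(H\cap Q_1)$, so $G=G_2$ and $\dim(H\cap Q_1)=1$. The centre $V'$ of $Q_u$ is a natural module, so it meets $H$ trivially. But an element of $H\cap Q_1$ outside $V'$ has a non-trivial commutator, lying in $V'$, with some element of $H\cap Q_u$. This is a contradiction.

Hence $H\cap Q_u=Q_1$, and $H/Q_1$ is a complement to $V$ in $Sp_{2m}\ltimes V$. We may assume that it contains the diagonal torus of $Sp_{2m}$, and then it contains the normalizer of this torus. By weights, its short root subgroups are those of $Sp_{2m}$, and its long root subgroups are the Weyl group conjugates of the graph of
$$x_{2e_1}(t)\longmapsto c\sqrt t\,v_1,$$
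where $v_1\in V$ has weight $e_1$. We have $c\ne0$, since $Z(L_\beta)$ does not normalize $H$. Conjugation by $Z(L_\beta)$ makes $c=1$, so $H$ is unique.

By this uniqueness, $Y$ is the affine space of quadratic forms whose polarization is the symplectic form. Thus $Y=Sp_{2m}/O_{2m}$ and $H_\beta=O_{2m}$. So $\varepsilon_\beta$ is non-trivial, while $\alpha\notin\Sigma_*$.

This completes the list. A node outside $J$ never has type $2a$, since the color pulled back from $G/Q$ meets a general line of that type once. Together with (F5), the list therefore gives the following statement.

**(2)** *A connected subgroup with at most two nodes has a node of type $2a$ only if $\Sigma$ is an acute pair, or in the $G_2$ example of Case 2.*

**Proposition 3.7.** *Let $H$ and $H'$ have the same datum, and let $|I|\le2$. Then $A_I$ is a coset of $\bigcap_{\sigma\in\Sigma_I}\ker\sigma$, and $\Gamma_I\to\prod_{\alpha\in I}\Gamma_\alpha$ is bijective.*

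**Proof.** We may assume $G=L_I$. Let $H_0$ and $H_0'$ be the images of $\operatorname{Stab}(\Omega)^\circ$ and $\operatorname{Stab}(\Omega')^\circ$ in the adjoint group. They have rank $|\Sigma|$.

First we show that each node has the same type for $H_0$ and $H'_0$. By (F3), a simple root in an acute pair never has type $a$. So by (2) we need only exclude the following situation: $G=G_2$, $\Sigma=\{\alpha_1,\alpha_1+\alpha_2\}$, and $\alpha_1$ has type $a$ with equal labels. These labels are negative on $\alpha_1+\alpha_2$, so by (F4) the subgroup lies in no Borel subgroup. It therefore belongs to Case 6 and lies in exactly one proper parabolic subgroup. But exchanging the two colors in (F4) produces a second one.

Now choose, for each node of type $a$, a matching of its colors for $H_0$ and $H'_0$ which preserves the labels on $\Xi$. We claim that some $g\in G$ conjugates $H_0$ to $H'_0$ and induces these matchings. For $\Sigma=\varnothing$ this is clear, as both groups are parabolic. For $|\Sigma|=1$ it follows from (F5).

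Let $|\Sigma|=2$. By (F3), the matchings extend to a bijection of all colors which preserves the forms $\delta_D$ up to positive factors, and the nodes moving them. By (F4), the connected overgroups of $H_0$ and $H_0'$ correspond. In particular, if one group belongs to Case 1 or 2, so does the other, and the claim holds.

Otherwise choose corresponding minimal parabolic subgroups $Q$ and $Q'$. The set $J$ and the number of colors distinguish the cases, except for Cases 5 and 6. Suppose $H_0$ belongs to Case 5. The overgroup $K'\le Q'$ corresponding to $K$ is conjugate to $K$ by (F5). Since $\alpha$ moves only one color of $G/K$, the group $K$ lies in only one conjugate of $Q$. So $K'$ contains $Q'_u$, and $H'_0$ also belongs to Case 5.

Thus the pairs $(Q,H_0)$ and $(Q',H'_0)$ are conjugate. In Cases 3–7 every node of type $a$ lies outside $J$, so exactly one of its colors is pulled back from $G/Q$. The conjugation therefore induces the given matchings. This proves the claim, and $A_I\ne\varnothing$ by Lemma 3.4.

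Next take $H'=H$. For each node of type $a$ in $\Sigma_*$, the claim gives an element of $N$ which exchanges its two colors and no others. The remaining elements of $\Sigma_*$ are covered by (F5) and by Cases 1, 2, 5 and 7. Hence $\varepsilon$ is onto. By (1) and Lemma 3.5, $\Gamma_I\to\prod\Gamma_\alpha$ is bijective.

Finally, $A_I$ is a coset of the image of $N\cap P$ in $A$. This image is the common kernel of the weights of $G/N$. By (F4), these weights lie in $\mathbb Q\Sigma\cap\mathbb Z[1/2]S$, and their span over $\mathbb Z[1/2]$ contains $\Sigma$. So it suffices to show
$$\mathbb Q\Sigma\cap\mathbb Z[1/2]S=\mathbb Z[1/2]\Sigma.$$
Each root in Table 1 is primitive in $\mathbb ZS$, and its coefficients at the nodes are powers of 2, except in the row $B_3$. If $\Sigma$ has two elements, then either their supports are disjoint, or one of them has a coefficient $2^r$ at a node missing from the other. The equality follows. $\square$

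### 3.4. Linear relations between spherical roots

Let $H$ and $H'$ have the same datum. For $\sigma\in\Sigma$ with set of nodes $I$, let $c_\sigma\in k^*$ be the constant value of $\sigma$ on $A_I$.

**Proposition 3.8.** *There exists $a\in A$ with $\sigma(a)=c_\sigma$ for all $\sigma\in\Sigma$.*

**Proof.** The group $k^*$ is divisible. So we must show that $\prod c_\sigma^{n_\sigma}=1$ for a set of relations $\sum n_\sigma\sigma=0$ which generates all relations over $\mathbb Z[1/2]$.

*Generating relations.* Call a *vertex* either a node orthogonal to $S^p$, or a starred root of type $B_n$ or $C_n$. Call $\tau\in\Sigma$ an *edge* if it has two nodes, its support is connected, and one of its nodes is orthogonal to $S^p$. By Table 1, an edge has the form $2^iv+2^jv'$, where $v$ and $v'$ are vertices at adjacent nodes.

Mark the vertices belonging to $\Sigma$, and call them *sources*. Whenever an edge $\tau$ has a marked end $v$ with $(v,\tau)>0$, mark its other end and call $\tau$ *used*. Repeat until nothing changes. All marked vertices lie in $\Xi$, and those outside $\Sigma$ are simple roots.

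Let $\Sigma^\sharp$ consist of the marked vertices and the spherical roots that are not used edges. We claim that no two of its elements form an acute angle. For two elements of $\Sigma$ this is (F6). Otherwise we would have a marked simple root $v$ and some $\rho\in\Sigma\cap\Sigma^\sharp$ with $\rho\neq v$ and $(v,\rho)>0$. Then $v$ is a node of $\rho$. So $\rho$ is an edge, and hence used, or it has support $A_1\times A_1$. The latter contradicts (F3), since $v\in\Xi$.

As $\Sigma^\sharp$ lies in an open half-space, it is linearly independent. Consequently every relation involves only sources and used edges. The edges form a forest, being a subgraph of the Dynkin diagram. So all relations are generated by those attached to paths which join two sources and contain no other source.

Let $I$ be the set of nodes of such a path, and put $n=|I|$. Then $\Sigma_I$ consists of the two sources and the $n-1$ edges. We have $n\ge3$, since spherical roots span extremal rays. The possibilities are listed in Table 4.

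| $L_I$ | nodes | $\Sigma_I$ |
|---|---|---|
| $A_n$ | all | $e_1-e_2,\quad e_i-e_{i+2}\ (i\le n-1),\quad e_n-e_{n+1}$ |
| $B_l$, $l\ge n$ | $\alpha_1,\dots,\alpha_n$ | $e_1-e_2,\quad e_i-e_{i+2}\ (i\le n-2),\quad e_{n-1}+e_n,\quad e_n$ |
| $F_4$ | all | $\alpha_1,\quad \alpha_1+\alpha_2,\quad \alpha_2+2\alpha_3,\quad \alpha_3+\alpha_4,\quad \alpha_4$ |
| $B_n$ | all | $e_1-e_2,\quad e_i-e_{i+2}\ (i\le n-2),\quad e_{n-1},\quad e_n$ |

*Table 4: The generating relations.*

It suffices to prove $A_I\ne\varnothing$ in each row, since any $a\in A_I$ satisfies $\sigma(a)=c_\sigma$ for $\sigma\in\Sigma_I$. By Lemma 3.4 we may pass to the adjoint simple factor and to identity components, provided that we keep track of labels. So let $H$ be connected of rank $n$, with $\Sigma$ as in Table 4.

*The fundamental weights.* We claim that a linear form $x$ which is strictly positive on $\Sigma$ is positive on the fundamental weight $\omega_j$ of every node.

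In the classical rows put $x_i=x(e_i)$ and $m_i=(x_i+x_{i+1})/2$, for $i\le n$ in type $A$ and $i\le n-1$ in type $B$. Then $x_1>m_1>m_2>\cdots$. Split $x_1,\dots,x_j$ into consecutive pairs, leaving $x_1$ alone if $j$ is odd. In type $B$ we have $m_{n-1}>0$, so $x_1+\dots+x_j>0$. In type $A$ the mean of $x_1,\dots,x_j$ exceeds $m_j$, and by symmetry $m_j$ exceeds the mean of the remaining $x_i$.

In $F_4$, the weights $\omega_1,\dots,\omega_4$ are the combinations of the five listed roots with coefficients
$$(1,1,2,0,2),\quad(1,2,4,0,4),\quad(1,1,3,0,3),\quad(0,1,1,1,1).$$
This proves the claim. In particular:

**(3)** *For no node $\alpha_j$ is a combination of the $\alpha_i^\vee$, $i\ne j$, strictly positive on $\Sigma$.*

*The first three rows.* Both sources lie in acute pairs, so no node has type $a$. The colors correspond to the nodes, and their forms are multiples of the coroots. By (3) and (F4), $H$ is irreducible. We apply (F7), where $(C_4,G_2A_1)$ is excluded by dimension. It gives
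$$H=SO_{n+1},\qquad H=SO_n\times SO_{2l+1-n},\qquad H=C_3A_1,$$
respectively, up to isogeny. In the first two rows this is a single conjugacy class. In $F_4$ there are two classes, exchanged by the special isogeny. This isogeny does not preserve the cone spanned by $\Sigma$, so at most one of the two has the given spherical roots. Hence $A_I\ne\varnothing$.

*The last row.* The node $\alpha_1$ has type $2a$. Consider the double covering of $\Omega$ formed by the two boundary points of the lines of type $\alpha_n$. By (2), it is trivial on the fibres over $G/P_{\{\alpha_i,\alpha_n\}}$ for every $i<n$, hence on every line. By Lemma 3.2 it is trivial. So $\alpha_n$ has type $a$, with colors $D^\pm$.

By (F3), both labels of $\alpha_n$ are non-positive on the roots $e_1-e_2$, $e_i-e_{i+2}$ ($i\le n-3$) and $e_{n-1}$. Their sum $\alpha_n^\vee$ vanishes on these roots, which span $e_1,\dots,e_{n-1}$. So both labels equal $\frac12\alpha_n^\vee$ on $\mathbb Q\Sigma$.

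By (F3), $H$ has a non-trivial character, so it lies in a maximal parabolic subgroup $Q$. By (3), the color pulled back from any such $G/Q$ is $D^+$ or $D^-$. By (F4) and symmetry, both occur. So $H$ stabilizes two distinct maximal totally singular subspaces of the orthogonal module, and no smaller non-zero totally singular subspace. The two subspaces therefore meet trivially, and $H\le GL_n$. As $\dim H=n^2$, we get $H=GL_n$. The normalizer of this group exchanges $D^+$ and $D^-$, so the labels can be matched. Hence $A_I\ne\varnothing$. $\square$

We can now conclude. Take $a$ as in Proposition 3.8. By Proposition 3.7, $a\in A_I$ whenever $|I|\le2$. After conjugating $H'$ by an element of $L$, we may assume $a=1$. Then these sets $F_I$ are non-empty, and Proposition 3.7 gives the hypothesis of Proposition 3.6. So $\hat H$ and $\hat H'$ are conjugate.

The same argument applies to $H'=H$, with any $a\in\bigcap_{\sigma}\ker\sigma$ and any family $(u_\alpha)$. Together with Lemma 3.5, this proves our main result.

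**Theorem 3.9.** *Let $G$ be a connected reductive group in characteristic 2, and let $H,H'$ be spherical subgroups with the same datum. Then $\hat H$ and $\hat H'$ are conjugate, and so are $H^\circ$ and $H'^\circ$. In particular, a connected spherical subgroup is determined up to conjugacy by its datum.*

*Moreover, $\varepsilon:\Gamma\to\mathbb F_2^{\Sigma_*}$ is an isomorphism, and the image of $N_G(\hat H)\cap P$ in $A$ is $\bigcap_{\sigma\in\Sigma}\ker\sigma$.* $\square$

## 4. Disconnected subgroups

We define the *code* of $H$ to be the subspace
$$C(H)=\varepsilon(H\cap R)\subseteq\mathbb F_2^{\Sigma_*}.$$
It depends only on the conjugacy class of $H$, since two conjugates with $HB$ open are conjugate under $P$.

**Theorem 4.1.** *Let $G$ be a connected reductive group in characteristic 2.*

(a) *Two spherical subgroups of $G$ are conjugate if and only if they have the same datum and the same code.*

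(b) *The codes of the spherical subgroups with the same datum as $H$ are exactly the subspaces of $\mathbb F_2^{\Sigma_*}$ containing $C(H^\circ)$.*

(c) *There is an exact sequence*
$$1\longrightarrow\mathbb F_2^{\Sigma_*}/C(H)\longrightarrow N_G(H)/H\longrightarrow\operatorname{Hom}\bigl(\Xi/\mathbb Z[\tfrac12]\Sigma,\,k^*\bigr)\longrightarrow1.$$

**Proof.** Since $L_0$ has no subgroup of index 2, we have $\varepsilon(H\cap P)=C(H)$. Also $\hat H\cap P=(H\cap P)\Gamma$, and $\varepsilon$ is injective on $\Gamma$. As $H^\circ$ is transitive on $\Omega$, it follows that
$$H=\hat H^\circ\cdot\{x\in\hat H\cap P\mid\varepsilon(x)\in C(H)\}.\tag{4}$$
So $H$ is determined by $\hat H$ and $C(H)$, and (a) follows from Theorem 3.9.

Every code of a subgroup with this datum contains $C(H^\circ)=\varepsilon(H^\circ\cap P)$. Conversely, replace $C(H)$ in (4) by any subspace $C\supseteq C(H^\circ)$. The resulting subgroup has the same datum, and its code is $C$. This proves (b).

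By (4), $N_G(H)=N_G(\hat H)=N$, and $\hat H/H\cong\mathbb F_2^{\Sigma_*}/C(H)$. Since $N=H(N\cap P)$ and $N\cap R=\Gamma$, the group $N/\hat H$ is the image of $N\cap P$ in $A$. So (c) follows from Theorem 3.9. $\square$

**Corollary 4.2.** *Give $G$ its split $\mathbb F_2$-structure. Then every spherical subgroup of $G$ has a conjugate defined over $\mathbb F_2$. In particular, there are only countably many conjugacy classes of spherical subgroups.*

**Proof.** On $k$-points, the Frobenius morphism $\mathrm{Fr}$ is induced by an automorphism of $k$. So $\mathrm{Fr}(H)$ has the same datum and code as $H$, and $\mathrm{Fr}(H)=g^{-1}Hg$ for some $g$. By Lang's theorem, $g=x^{-1}\mathrm{Fr}(x)$ for some $x\in G$. Then $xHx^{-1}$ is stable under $\mathrm{Fr}$. $\square$

**Remark 4.3.** The code cannot be omitted. Let $G=PGL_2^n$, and let $H_C$ be the inverse image in $N_G(T)$ of a subspace $C$ of the Weyl group $\mathbb F_2^n$. All the groups $H_C$ have the same datum, and the code of $H_C$ is $C$. If no coordinate vanishes identically on $C$, every node has type $2a$. So already for $n=2$ the $p$-spherical systems of [10] do not separate reduced subgroups.

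**Remark 4.4.** Nor can one allow non-reduced subgroup schemes. Let $G=PGL_2^4$, and let $U$ be the unipotent radical of $B$, with Lie algebra $\mathfrak u$. Let $V$ be a plane in the span of the four negative root vectors. Then $\mathfrak u\oplus V$ is a $U$-stable abelian subalgebra with zero 2-map. So it is the Lie algebra of a subgroup scheme with reduced part $U$. Two of these spherical subgroup schemes are conjugate only if their planes lie in the same $T$-orbit. The cross ratio of $V$ is therefore a continuous invariant.
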